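\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hk}{\mathbin{\lrcorner}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rigidity of torsion classes under vector deformations\\ of $G_{2}$-structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the torsion classes from which a $G_2$-structure $\varphi$ on a closed
$7$-manifold can be made torsion-free by a deformation $\varphi\to\varphi-v\hk\psi$, with $v$ a
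vector field of arbitrary size. For $13$ of the $16$ Fern\'andez--Gray classes, including those of
closed and of coclosed structures, this happens only if $\varphi$ is already torsion-free and $v$
is parallel. Each of the other three classes does occur, on every closed manifold with a
torsion-free $G_2$-structure. This completes a theorem of Grigorian, which covers the four classes
contained in $W_1\oplus W_7$. For deformations that start from a torsion-free structure we prove
rigidity in the same $13$ classes, in two of them under the assumption $|v|^2<7/3$.
\end{abstract}

\section{Introduction}

A $G_2$-structure on a $7$-manifold $M$ is given by a positive $3$-form $\varphi$, which determines
a metric $g$ and a $4$-form $\psi=\ast\varphi$. Fern\'andez and Gray \cite{FG} split its torsion $T$
into four components $\tau_1,\tau_7,\tau_{14},\tau_{27}$, lying in spaces $W_1,W_7,W_{14},W_{27}$,
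and so obtained $16$ torsion classes. The smallest class $W_0$ consists of the torsion-free
structures, whose metrics have holonomy in $G_2$. On closed manifolds these are hard to construct,
and it is natural to try to reach one by an explicit change of a structure in which some torsion
components already vanish.

The change that we study is defined by a vector field $v$:
\begin{equation}\label{deform}
\tilde\varphi=\varphi-v\hk\psi,\qquad\text{that is,}\qquad
\tilde\varphi_{bcd}=\varphi_{bcd}+v^e\psi_{bcde}.
\end{equation}
The form $\tilde\varphi$ is positive however large $v$ is. For which classes of $\varphi$ can
$\tilde\varphi$ be torsion-free? We give the complete answer on closed manifolds.
Theorem~\ref{main} says that if $\tilde\varphi$ is torsion-free and $\varphi$ satisfies any one of
\[
\tau_{27}=0,\qquad\qquad \tau_1=\tau_{14}=0,\qquad\qquad \tau_7=0,
\]
then $T=0$ and $\nabla v=0$. These conditions cover $13$ classes, and the theorem also holds on a
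complete manifold on which $|v|$ attains its maximum. Theorem~\ref{sharp} says that every
torsion-free structure on a closed manifold is obtained by \eqref{deform} from structures in each
of the remaining classes
\begin{equation}\label{three}
W_1\oplus W_7\oplus W_{27},\qquad W_7\oplus W_{14}\oplus W_{27},\qquad
W=W_1\oplus W_7\oplus W_{14}\oplus W_{27}.
\end{equation}
Sections~\ref{secG2} and~\ref{secdef} express the deformation in terms of the $SU(3)$-structure
defined by $v/|v|$. In Section~\ref{sectors} we compute the torsion and derive four divergence
identities. Suitable combinations of these are elliptic inequalities for $|v|$, and in
Section~\ref{secto} we obtain the main theorem from the strong maximum principle.
Section~\ref{secfrom} treats the opposite problem, in which $\varphi$ is torsion-free and the class
of $\tilde\varphi$ is prescribed. There we settle $14$ classes, and the other two for $|v|^2<7/3$.

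The deformation \eqref{deform} is due to Karigiannis \cite{Kar}, who computed the new metric and
Hodge star and raised the problem of lowering the torsion class in this way. Grigorian \cite{Gr1}
computed the new torsion and proved the case $T\in W_1\oplus W_7$ of Theorem~\ref{main} for closed
manifolds. As far as we know, this is the strongest earlier result on the question. In \cite{Gr2}
he showed that deformations from $W_1\oplus W_7$ to $W_1$ lead to warped products. In those cases
the torsion conditions prescribe $\nabla v$ up to a few torsion terms, and the proofs analyse the
equation $d^2v^\flat=0$. In the larger classes considered here, up to $42$ of the $49$ components
of $\nabla v$ remain free. The opposite problem for $W_1\oplus W_7$ is also stated in \cite{Gr1},
where it is deduced from the assertion that \eqref{deform} is undone by a second deformation of the
same kind. That assertion does not hold (Lemma~\ref{pm}), so we prove the two directions
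separately. Our use of $SU(3)$-types follows Chiossi and Salamon \cite{CS}, and rotating and
rescaling the complex volume form is familiar from warped products \cite{CI}. Divergence formulas
for the intrinsic torsion of general $G$-structures can be found in \cite{Nie}.

\section{$G_2$-structures and torsion}\label{secG2}

All manifolds are connected and all tensor fields are smooth. We use the conventions of \cite{Gr1},
in which $\varphi$ is modelled on
\[
e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.
\]
The cross product is given by $\ip{X\times Y}{Z}=\varphi(X,Y,Z)$. Vectors are identified with
$1$-forms, and the forms $e^{i_1\dots i_p}$ with increasing indices are orthonormal.

We need only the following standard facts about torsion \cite{FG,Bry}. The components $\tau_1$,
$\tau_7$, $\tau_{27}$ vanish precisely when the components of $d\varphi$ in
$\Lambda^4_1=\mathbb R\psi$, in $\Lambda^4_7=\Lambda^1\wedge\varphi$ and in their orthogonal
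complement $\Lambda^4_{27}$ vanish, respectively. The component $\tau_{14}$ vanishes precisely when
$d\psi\in\Lambda^1\wedge\psi$. The conditions $\tau_1=0$, $\tau_{14}=0$, $\tau_{27}=0$ are each
conformally invariant, and a structure of class $W_7$ is locally conformal to a torsion-free one.
A torsion-free structure is parallel and Ricci-flat. The \emph{strict class} of $\varphi$ is the sum
of those $W_i$ for which $\tau_i$ is not identically zero.

Define $\curl X$ by $(\curl X)\hk\vol=dX\wedge\psi$, or equivalently by
$\ip{\curl X}{Z}=\ip{dX}{Z\hk\varphi}$. Then $\curl\nabla h=0$ for every function $h$. If $d\psi=0$, we
also have
\begin{equation}\label{curl}
\dv\curl X=0,\qquad \dv(X\times Y)=\ip{\curl X}{Y}-\ip{X}{\curl Y}.
\end{equation}

A unit vector field $n$ reduces the structure group to $SU(3)$. On $H=n^\perp$ we have the complex
structure $JX=n\times X$, and
\begin{equation}\label{su3}
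\varphi=n\wedge\omega+\rho,\qquad \psi=\tfrac12\omega^2-n\wedge\hat\rho,\qquad
\Omega=\rho+i\hat\rho,\qquad\vol=\tfrac16 n\wedge\omega^3 .
\end{equation}
In an adapted frame $n=e^1$, $\omega=e^{23}+e^{45}+e^{67}$ and
$\Omega=(e^2+ie^3)\wedge(e^4+ie^5)\wedge(e^6+ie^7)$.

For $z=x+iy\in\mathbb C$ and $X\in H$ we write $zX$ for the \emph{real} vector $xX+yJX$, so that
$\ip{zX}{Y}=\ip{X}{\bar zY}$. The complex-valued $(1,0)$-form with real part $X$ and imaginary part
$JX$ is denoted by $X^+$. The following identities hold for $X,Y\in H$ and real primitive
$(1,1)$-forms $\beta,\gamma$. Those involving $X$ need only be checked for $X=e_2$.
\begin{equation}\label{alg}
\begin{gathered}
X\hk\hat\rho=-(JX)\hk\rho,\qquad (X\hk\rho)\wedge\omega=X\wedge\hat\rho,\qquad
(X\hk\hat\rho)\wedge\omega=-X\wedge\rho,\\
X\wedge\Re(z\Omega)=(zX)\wedge\rho,\qquad X\wedge\Im(z\Omega)=(zX)\wedge\hat\rho,\\
(X\hk\hat\rho)\wedge\Omega=iX^+\wedge\omega^2,\qquad \Re(zX^+)=\bar zX,\qquad |X\hk\rho|^2=2|X|^2,\\
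n\wedge X\wedge\omega^2=2(JX)\hk\vol,\qquad n\wedge X\wedge Y\wedge\omega^2=2\ip{JX}{Y}\vol,\\
n\wedge\beta\wedge\gamma\wedge\omega=-\ip\beta\gamma\vol .
\end{gathered}
\end{equation}

\section{Deformations of $G_2$-structures}\label{secdef}

Fix a background $G_2$-structure $\Phi$ and a vector field $w$. Unless stated otherwise, norms and
derivatives are those of $\Phi$. Put
\[
t=|w|,\qquad \xi=1+it,\qquad \lambda=|\xi|=\sqrt{1+t^2},\qquad U=\{t>0\}.
\]
On $U$ let $n=w/t$, and write $\Phi=n\wedge\omega+\rho$ as in \eqref{su3}. For a nowhere zero complex
function $z$ on $U$, set
\[
\varphi_z=n\wedge\omega+\Re(z\Omega).
\]
This is a $G_2$-structure, because it has the form \eqref{su3} with respect to the forms
\begin{equation}\label{zstr}
n_z=|z|^{-2/3}n,\qquad \omega_z=|z|^{2/3}\omega,\qquad \Omega_z=z\Omega .
\end{equation}
It has the same $H$ and $J$ as $\Phi$, the unit vector normal to $H$ is $|z|^{2/3}n$, and its $4$-form
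$\psi_z$ satisfies
\begin{equation}\label{psiz}
|z|^{2/3}\psi_z=\tfrac12|z|^2\omega^2-n\wedge\Im(z\Omega).
\end{equation}

\begin{lemma}\label{pm}
Define smooth $3$-forms on $M$ by
\[
\Phi^+=\Phi-w\hk{\ast\Phi},\qquad
\Phi^-=\Phi+\lambda^{-2}\bigl(w\hk{\ast\Phi}-w\hk(w\wedge\Phi)\bigr).
\]
\begin{enumerate}
\item On $U$ we have $\Phi^+=\varphi_{\bar\xi}$ and $\Phi^-=\varphi_{1/\bar\xi}$.
\item As $w$ varies, the pairs $(\varphi,v)=(\Phi^-,\lambda^{-2/3}w)$ are exactly the solutions of
$\varphi-v\hk\psi=\Phi$. For such a pair, $|v|_g=t$ and
\begin{equation}\label{psiminus}
\psi=\lambda^{-4/3}(\ast\Phi-w\wedge\Phi).
\end{equation}
\item At no point of $U$ does $\Phi^--\Phi$ have the form $X\hk{\ast\Phi}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $w\hk{\ast\Phi}=-t\hat\rho$ and $w\hk(w\wedge\Phi)=t^2\rho$, which gives the first part.
So \eqref{deform} replaces the complex volume form of $\varphi$ by $(1-i|v|_g)$ times itself, and
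leaves the term $n\wedge\omega$ unchanged.

By \eqref{zstr}, the vector $\lambda^{-2/3}w$ has length $t$ in the metric of $\varphi_{1/\bar\xi}$, so it
deforms this structure to $\varphi_1=\Phi$. Conversely, suppose that $(\varphi,v)$ deforms to $\Phi$. By
\eqref{zstr} the vector $w=(1+|v|_g^2)^{1/3}v$ has $\Phi$-length $|v|_g$, and
$\varphi=\varphi_{1/\bar\xi}$ on $U$. Off $U$ both structures equal $\Phi$. Formula \eqref{psiminus} is
\eqref{psiz} for $z=1/\bar\xi=\xi/\lambda^2$.

Finally, $\ip{\Phi^--\Phi}{\Phi}=-4t^2/\lambda^2$, whereas $X\hk{\ast\Phi}$ is orthogonal to $\Phi$.
\end{proof}

\section{Torsion deformations}\label{sectors}

From now on $\Phi$ is torsion-free. On $U$ write
\[
\nabla t=t(\ell n+\eta),\qquad \ell\in\mathbb R,\quad\eta\in H .
\]
Let $A$ be the endomorphism $X\mapsto\nabla_Xn$. It takes values in $H$. Put $a=An$ and decompose
$S=A|_H$ as
\[
S=sI+rJ+P+K+B+D .
\]
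Here $P$ and $K$ commute with $J$ and have complex trace zero, $B$ and $D$ anticommute with $J$,
$P$ and $D$ are symmetric, and $K$ and $B$ are skew. Define primitive $(1,1)$-forms $\beta,\gamma$,
vectors $m,k\in H$ and a complex function $\mu$ by
\[
\beta=2\ip{K\,\cdot}{\cdot},\qquad \gamma=2\omega(P\,\cdot,\cdot),\qquad
m\hk\hat\rho=2\ip{B\,\cdot}{\cdot},\qquad k=a-m,\qquad\mu=s+ir .
\]
Thus $\dv n=6s$, and $n$ is parallel if and only if $s,r,m,k,\beta,\gamma,D$ all vanish. For
endomorphisms we use the norm $|D|^2=\Tr D^{\mathsf T}D$, so that $|P|^2=\frac12|\gamma|^2$,
$|K|^2=\frac12|\beta|^2$ and $|B|^2=|m|^2$.

\begin{lemma}\label{structure}
There is a primitive $(2,1)$-form $\sigma$, which vanishes exactly where $D$ does, such that
\begin{subequations}
\begin{align}
dn&=2r\omega+\beta+m\hk\hat\rho+n\wedge(k+m),\label{dn}\\
d\omega&=3\Re(\mu\Omega)+m\wedge\omega+\Re\sigma+n\wedge(2s\omega+\gamma+k\hk\rho),\label{dom}\\
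d\Omega&=-2i\bar\mu\,\omega^2-(\beta+i\gamma)\wedge\omega+m\wedge\Omega
+n\wedge(3\mu\Omega-k^+\wedge\omega+\sigma).\label{dOm}
\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
Equation \eqref{dn} is the skew part of $\nabla n$. For an endomorphism $E$ and a form $\alpha$ let
$E_*\alpha=\sum_j\alpha(\dots,E\,\cdot\,,\dots)$, with $E$ in the $j$th slot. Then
\[
S_*\omega=2s\omega+\gamma-m\hk\rho,\qquad S_*\Omega=3\mu\Omega+m^+\wedge\omega+\sigma,
\qquad \sigma:=D_*\Omega .
\]
Indeed, $J$, $K$ and $D$ annihilate $\omega$, while $P$ and $K$ annihilate $\Omega$. The map $D\mapsto D_*\Omega$ is
the usual isomorphism onto the primitive $(2,1)$-forms. For the terms from $B$ it is enough to take
$m=2e_3$. Then $B$ sends $e_4,e_5,e_6,e_7$ to $e_6,-e_7,-e_4,e_5$ and kills $e_2,e_3$, which gives
$B_*\omega=2(e^{47}+e^{56})$ and $B_*\Omega=2(e^3-ie^2)\wedge\omega$.

On parallel forms the Lie derivative along $n$ equals $A_*$. Since $\omega=n\hk\Phi$ and
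$\hat\rho=-n\hk{\ast\Phi}$, Cartan's formula gives
\begin{align*}
d\omega&=A_*\Phi=S_*\rho+n\wedge(S_*\omega+a\hk\rho),\\
d\hat\rho&=-A_*(\ast\Phi)=-\omega\wedge S_*\omega+n\wedge(S_*\hat\rho-Ja\wedge\omega).
\end{align*}
Also $d\rho=-dn\wedge\omega+n\wedge d\omega$, because $d\Phi=0$. Substituting and using \eqref{alg}, we
obtain \eqref{dom} and \eqref{dOm}.
\end{proof}

\begin{proposition}\label{table}
At a point of $U$, the torsion components of $\Phi^-$ and of $\Phi^+$ vanish if and only if the
following conditions hold.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{|l|l|l|}
\hline
&\text{for }\Phi^-&\text{for }\Phi^+\\ \hline
\tau_1=0&\ell=-\lambda^2(6s+3tr)&\ell=3tr-6s\\ \hline
\tau_7=0&\ell=-3\lambda^2r/t,\quad \eta=(\bar\xi/\xi)(k-\xi m)&\ell=-3s-3r/t,\quad\eta=\bar\xi k-m\\ \hline
\tau_{14}=0&\beta=0,\quad\eta=k+2\xi m&\beta=-t\gamma,\quad\eta=\xi k+2(\xi/\bar\xi)m\\ \hline
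\tau_{27}=0&\ell=\lambda^2(s+4tr),\quad\eta=-(\bar\xi/\xi)(k+\xi m),&\ell=s+3tr,\quad\eta=-\bar\xi k-m,\\
&\gamma=-t\beta,\quad D=0&\gamma=0,\quad D=0\\ \hline
\end{array}
\]
\end{proposition}

\begin{proof}
Let $z=x+iy$ be a function of $t$ with values in $\mathbb C\setminus\{0,1\}$, and put $\nu=t\dot z/z$,
where a dot denotes $d/dt$. Since $d\Phi=0$, we have $d\varphi_z=\Re(dz\wedge\Omega+(z-1)d\Omega)$. By
\eqref{dOm}, \eqref{alg} and \eqref{zstr},
\begin{align*}
d\varphi_z={}&|z|^{2/3}\bigl(\tfrac12c\,\omega_z^2+n_z\wedge\Re(b\Omega_z)\bigr)
+X_1\wedge\Re\Omega_z+n_z\wedge X_2\wedge\omega_z\\
&-\Re\bigl((z-1)(\beta+i\gamma)\bigr)\wedge\omega+n\wedge\Re\bigl((z-1)\sigma\bigr),
\end{align*}
where
\[
c=4|z|^{-2}\Im\bigl((z-1)\bar\mu\bigr),\quad b=\nu\ell+3(1-z^{-1})\mu,\quad
X_1=\nu\eta+(1-z^{-1})m,\quad X_2=(1-\bar z)k .
\]
The last two terms of $d\varphi_z$ lie in $SU(3)$-representations of dimensions $8$ and $12$, so they
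belong to $\Lambda^4_{27}$. For a structure \eqref{su3}, the space $\Lambda^4_1$ is spanned by
$\frac12\omega^2-n\wedge\hat\rho$, and $\Lambda^4_7$ is spanned by $n\wedge\rho$ and the forms
$X\wedge\rho-n\wedge X\wedge\omega$ with $X\in H$. Moreover $|\frac12\omega^2|^2=3$,
$|n\wedge\hat\rho|^2=4$ and $|X\wedge\rho|=|n\wedge X\wedge\omega|$. Hence, for $\varphi_z$,
\begin{align*}
\tau_1=0&\iff 3c+4\Im b=0,\\
\tau_7=0&\iff \Re b=0,\ \ X_1=X_2,\\
\tau_{27}=0&\iff c=\Im b,\ \ X_1=-X_2,\ \ \Re\bigl((z-1)(\beta+i\gamma)\bigr)=0,\ \ D=0 .
\end{align*}

Let $\Psi$ be the form \eqref{psiz}. Then $\tau_{14}=0$ if and only if $d\Psi\in\Lambda^1\wedge\Psi$. By
Lemma~\ref{structure} and \eqref{alg}, modulo multiples of $n\wedge\omega^2$,
\begin{align*}
d\Psi={}&|z|^2\bigl((\Re\nu)\eta+(1-z^{-1})m\bigr)\wedge\omega^2
+n\wedge\bigl(z\nu\eta+(|z|^2-z)k\bigr)\wedge\hat\rho\\
&+n\wedge\bigl((|z|^2-x)\gamma-y\beta\bigr)\wedge\omega .
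\end{align*}
On the other hand $n\wedge\Psi=\frac12|z|^2n\wedge\omega^2$, and
$X\wedge\Psi=\frac12|z|^2X\wedge\omega^2+n\wedge(zX)\wedge\hat\rho$ for $X\in H$. Eliminating $X$, we find
\[
\tau_{14}=0\iff (|z|^2-x)\gamma=y\beta,\quad \bar\nu\eta+2(1-z^{-1})m+(1-\bar z)k=0 .
\]

For $z=1/\bar\xi$ we have $\nu=z-1=it/\bar\xi$, $1-z^{-1}=it$ and $|z|^2=x$, and so
\[
c=4t(s+tr),\quad b=-t\Bigl(\frac{t\ell}{\lambda^2}+3r\Bigr)+it\Bigl(\frac{\ell}{\lambda^2}+3s\Bigr),\quad
X_1=it\bigl(\bar\xi^{-1}\eta+m\bigr),\quad X_2=it\xi^{-1}k .
\]
For $z=\bar\xi$ we have $\nu=1-z^{-1}=-it/\bar\xi$, and so
\[
c=-\frac{4ts}{\lambda^2},\quad b=\frac{t(t-i)}{\lambda^2}(\ell+3s+3ir),\quad
X_1=\nu(\eta+m),\quad X_2=\nu\bar\xi k .
\]
Substituting these values gives the two columns.
\end{proof}

\begin{proposition}\label{divs}
We have $\curl n=6rn+Jk-Jm$, and this field is divergence-free. Moreover,
\begin{subequations}
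\begin{align}
q_1&:=\dv m=12r^2-\tfrac12|\beta|^2-|m|^2-2\ip mk,\label{q1}\\
q_2&:=\dv Jm=12rs-\tfrac12\ip\beta\gamma-2\ip{Jm}{k},\label{q2}\\
q_3&:=\dv(6sn-k)=30s^2+18r^2-\tfrac12|\gamma|^2-|D|^2-2\ip mk.\label{q3}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
For the curl, pair \eqref{dn} with $n\hk\Phi=\omega$ and with $X\hk\Phi=X\hk\rho-n\wedge JX$ for
$X\in H$. Its divergence vanishes by \eqref{curl}.

By \eqref{alg}, $n\wedge dn\wedge\Omega=2\,m\hk\vol+2i\,(Jm)\hk\vol$. Differentiating, we get
\[
2(q_1+iq_2)\vol=dn\wedge dn\wedge\Omega-n\wedge dn\wedge d\Omega .
\]
The two terms on the right are
\begin{align*}
dn\wedge dn\wedge\Omega&=2n\wedge a\wedge(m\hk\hat\rho)\wedge\Omega=-4\bigl(\ip am+i\ip a{Jm}\bigr)\vol,\\
n\wedge dn\wedge d\Omega&=\bigl(-24r(r+is)+|\beta|^2+i\ip\beta\gamma-2|m|^2\bigr)\vol .
\end{align*}
With $a=k+m$ this proves \eqref{q1} and \eqref{q2}.

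Since the metric is Ricci-flat, the Ricci identity gives
$\dv\bigl((\dv n)n-\nabla_nn\bigr)=(\dv n)^2-\Tr A^2$. That is,
\[
\dv(6sn-k-m)=36s^2-\bigl(6s^2-6r^2+\tfrac12|\gamma|^2-\tfrac12|\beta|^2-|m|^2+|D|^2\bigr).
\]
Adding \eqref{q1} gives \eqref{q3}.
\end{proof}

We combine these identities with weights. Given smooth real functions $f=(f_1,f_2,f_3,f_4)$ of
$t>0$, put
\begin{equation}\label{Y}
\begin{aligned}
Y_f&=f_1m+f_2Jm+f_3(6sn-k)+f_4\curl n\\
&=6(f_3s+f_4r)n+\bigl(f_1+i(f_2-f_4)\bigr)m+(-f_3+if_4)k,\\
Q_f&=f_1q_1+f_2q_2+f_3q_3 .
\end{aligned}
\end{equation}
Then
\begin{equation}\label{divY}
\dv Y_f=Q_f+\ip{\nabla t}{Y_{\dot f}} .
\end{equation}
We write $F\equiv G$ if, on each compact subset of $U$, $|F-G|$ is bounded by a constant multiple of
$|\nabla t|$. In particular $\ell\equiv0$ and $\eta\equiv0$. Such relations may be substituted into
the $q_j$, because $\nabla n$ is locally bounded on $U$.

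\begin{lemma}\label{maxp}
Suppose that $t$ attains a positive maximum on $M$. Suppose also that on $U$
\[
Y_f=p\,\ell n+\kappa\eta,\qquad Q_f\equiv Q_0\ge0,
\]
where $p>0$ and $\kappa\in\mathbb C$ are smooth functions of $t$ with $\Re\kappa>0$. Then $t$ is constant
on $M$ and $Q_0=0$.
\end{lemma}

\begin{proof}
We have $Y_f=\mathcal A\nabla t$, where $\mathcal A$ acts as $p/t$ on $n$ and as $\kappa/t$ on $H$. The
symmetric part of $\mathcal A$ is positive definite, so $L=\mathcal A^{ab}\nabla_a\nabla_b$ is elliptic
on $U$. By \eqref{divY}, $Lt\equiv\dv Y_f\equiv Q_0$. Near a maximum point we therefore have
$Lt+\ip Z{\nabla t}\ge0$, where $Z=C\nabla t/|\nabla t|$ for some constant $C$, and $Z=0$ where
$\nabla t=0$.

Hopf's strong maximum principle \cite[Theorem 3.5]{GT} says that a $C^2$ subsolution of a uniformly
elliptic operator with bounded coefficients and no zeroth-order term is constant if it attains an
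interior maximum. So the closed set on which $t$ is maximal is also open, and hence it is all of
$M$. Then $\nabla t=0$, and $Q_0\equiv Lt$ gives $Q_0=0$.
\end{proof}

The next lemma allows us to integrate in spite of the zeros of $w$. Note that
$|\nabla w|^2=|\nabla t|^2+t^2|A|^2$ on $U$, so $|\nabla t|$ and $t|A|$ are bounded if $M$ is closed.

\begin{lemma}\label{cutoff}
Let $M$ be closed, and let $Y$ be a vector field on $U$ with $|Y|\le Ct$ and $\dv Y\ge0$. Then $\dv Y=0$.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then
\[
\int_U\chi(t/\varepsilon)\dv Y=-\frac1\varepsilon\int_U\chi'(t/\varepsilon)\ip{\nabla t}{Y}
\le C'\,\mathrm{Vol}\{0<t\le2\varepsilon\},
\]
and the right-hand side tends to $0$ with $\varepsilon$.
\end{proof}

\section{$\Lambda_7$ deformations to a torsion-free structure}\label{secto}

\begin{theorem}\label{main}
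Let $(\varphi,g)$ be a $G_2$-structure on $M$ with torsion $T$, and let $v$ be a vector field such that
$\tilde\varphi=\varphi-v\hk\psi$ is torsion-free. Suppose that $|v|$ attains its maximum on $M$, and that
one of the following holds:
\begin{enumerate}
\item[(a)] $\tau_{27}=0$;
\item[(b)] $\tau_1=\tau_{14}=0$;
\item[(c)] $\tau_7=0$ and $g$ is complete.
\end{enumerate}
Then $T=0$, and $v$ is parallel for the metrics of both $\varphi$ and $\tilde\varphi$. In particular,
this conclusion holds whenever $M$ is closed and $T$ lies in one of
\[
W_1\oplus W_7\oplus W_{14},\qquad W_7\oplus W_{27},\qquad W_1\oplus W_{14}\oplus W_{27}.
\]
\end{theorem}

\begin{proof}
We may assume that $v$ is not identically zero. Take $\Phi=\tilde\varphi$. By Lemma~\ref{pm},
$\varphi=\Phi^-$ for a vector field $w$ with $t=|v|_g$, so the first column of Proposition~\ref{table}
applies. It is enough to prove that $t$ is constant and $n$ is parallel. In that case $\varphi$, $g$ and
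$v$ are all parallel for the Levi-Civita connection of $\Phi$, which is therefore also that of $g$.

(a) Choose $f=(-1-4t^2,\ 7t,\ 1,\ 4t)$. By \eqref{Y} and Proposition~\ref{table},
\[
Y_f=6(s+4tr)n+(-1+4it)(k+\xi m)=\frac{6}{\lambda^2}\ell n+(1-4it)\frac{\xi}{\bar\xi}\,\eta .
\]
The coefficient of $\eta$ has real part $(1+7t^2)/\lambda^2>0$. The torsion conditions also give
\begin{equation}\label{rela}
s\equiv-4tr,\qquad k\equiv-\xi m,\qquad\gamma=-t\beta,\qquad D=0 .
\end{equation}
Hence $\ip mk\equiv-|m|^2$ and $\ip{Jm}k\equiv-t|m|^2$, and
\begin{align*}
q_1&\equiv12r^2-\tfrac12|\beta|^2+|m|^2,\\
q_2&\equiv-48tr^2+\tfrac12t|\beta|^2+2t|m|^2,\\
q_3&\equiv(18+480t^2)r^2-\tfrac12t^2|\beta|^2+2|m|^2 .
\end{align*}
Therefore
\[
Q_f\equiv6(1+16t^2)r^2+(1+10t^2)\bigl(\tfrac12|\beta|^2+|m|^2\bigr).
\]
By Lemma~\ref{maxp}, $t$ is constant and $r,\beta,m$ vanish. The relations \eqref{rela} are now
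equalities, so $\nabla n=0$.

(b) Choose $f=(2+t^2,\ t/2,\ -1,\ -t/2)$. Then
\[
Y_f=-(6s+3tr)n+(1-\tfrac12it)(k+2\xi m)=\lambda^{-2}\ell n+(1-\tfrac12it)\eta .
\]
Here $s\equiv-tr/2$, $k\equiv-2\xi m$ and $\beta=0$, so
\[
q_1\equiv12r^2+3|m|^2,\qquad q_2\equiv-6tr^2+4t|m|^2,\qquad
q_3\equiv(18+\tfrac{15}2t^2)r^2+4|m|^2-\tfrac12|\gamma|^2-|D|^2 .
\]
Therefore
\[
Q_f\equiv(6+\tfrac32t^2)r^2+(2+5t^2)|m|^2+\tfrac12|\gamma|^2+|D|^2 .
\]
By Lemma~\ref{maxp}, $t$ is constant and $r,m,\gamma,D$ vanish. Then so do $s$ and $k$, and $\nabla n=0$.

(c) Choose $f=(-t,\ 0,\ 0,\ -1)$. Then
\[
Y_f=-6rn-J(k-\xi m)=\frac{2t}{\lambda^2}\ell n-\frac{i\xi}{\bar\xi}\,\eta,
\qquad \Re\Bigl(-\frac{i\xi}{\bar\xi}\Bigr)=\frac{2t}{\lambda^2}>0 .
\]
Here $r\equiv0$ and $k\equiv\xi m$, so
\[
Q_f=-tq_1\equiv t\bigl(\tfrac12|\beta|^2+3|m|^2\bigr).
\]
By Lemma~\ref{maxp}, $t$ is constant and $\beta,m$ vanish, and then so do $r$ and $k$. Since
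$\dv(6sn)=6n(s)+36s^2$, equation \eqref{q3} becomes
\begin{equation}\label{riccati}
n(s)=-s^2-\tfrac1{12}|\gamma|^2-\tfrac16|D|^2 .
\end{equation}
The field $n$ has constant length for the complete metric $g$, so its integral curves are defined on
all of $\mathbb R$. A solution of $s'\le-s^2$ that is negative somewhere blows up in finite forward
time, and one that is positive somewhere blows up in finite backward time. Hence $s=0$. Now
\eqref{riccati} gives $\gamma=0$ and $D=0$, so $\nabla n=0$.
\end{proof}

Parts (a) and (b) do not use completeness. This lets us weaken the hypothesis on $\tilde\varphi$, and
in particular allow an arbitrary conformal change after the deformation.

\begin{corollary}\label{conformal}
Suppose that $\varphi-v\hk\psi$ has torsion in $W_7$ and that $|v|$ attains its maximum. If $\varphi$
satisfies $\tau_{27}=0$ or $\tau_1=\tau_{14}=0$, then $T\in W_7$ and $|v|$ is constant.
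\end{corollary}

\begin{proof}
On a connected neighbourhood of a maximum point of $|v|$, choose $h>0$ such that
$h^3\tilde\varphi=h^3\varphi-(v/h)\hk(h^4\psi)$ is torsion-free. The length of $v/h$ for the metric $h^2g$
is $|v|_g$, and the hypothesis on $\varphi$ is conformally invariant. By Theorem~\ref{main}, $h^3\varphi$
is torsion-free and $|v|$ is constant on this neighbourhood. So the set of maximum points is open and
closed, and $T\in W_7$ everywhere.
\end{proof}

We now show that no further class can be added to Theorem~\ref{main}.

\begin{theorem}\label{sharp}
Let $\Phi$ be a torsion-free $G_2$-structure on a closed manifold $M$. Consider all $G_2$-structures
$\varphi$ such that $\varphi-v\hk\psi=\Phi$ for some $v$, parametrized by $w$ as in Lemma~\ref{pm}.
\begin{enumerate}
\item The structure $\varphi$ has $\tau_{14}=0$ if and only if $dw=0$.
\item The strict torsion classes that occur among these structures are exactly $W_0$ and the three
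classes \eqref{three}.
\end{enumerate}
\end{theorem}

\begin{proof}
If $dw=0$, then $\lambda^{4/3}\psi$ is closed by \eqref{psiminus}, so $\tau_{14}=0$. Conversely, let
$\tau_{14}=0$. Then $\beta=0$ and $k=\eta-2\xi m$ on $U$, and \eqref{q1} gives
\[
\dv(t^2m)=t^2\bigl(q_1+2\ip\eta m\bigr)=t^2\bigl(12r^2+3|m|^2\bigr).
\]
By Lemma~\ref{cutoff}, $r=0$ and $m=0$. So $dn=n\wedge\eta$, and $dw=d(tn)=0$ on $U$. This also holds in
the interior of $M\setminus U$, and hence everywhere by continuity. This proves the first part.

By Theorem~\ref{main}, if $T$ is not identically zero then neither is $\tau_7$, nor $\tau_{27}$, nor
the pair $(\tau_1,\tau_{14})$. So only the listed classes can occur. The theorem also shows that $T=0$
forces $w$ to be parallel. The choice $w=0$ gives $W_0$. If $h$ is a nonconstant function, then
$w=\nabla h$ is not parallel and has $\tau_{14}=0$, so it gives $W_1\oplus W_7\oplus W_{27}$. To obtain $W$,
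prescribe the $1$-jet of $w$ at one point so that $w\ne0$, $\beta\ne0$ and $\ell\neq-\lambda^2(6s+3tr)$
there.

It remains to find a nonparallel $w$ with $\tau_1=0$. Put $X=w/\lambda$, which can be any vector field
with $|X|<1$. On $U$,
\[
\dv X=\frac t\lambda\Bigl(\frac{\ell}{\lambda^2}+6s\Bigr),\qquad \ip X{\curl X}=\frac{6t^2r}{\lambda^2}.
\]
In the interior of $M\setminus U$ we have $\varphi=\Phi$. So by Proposition~\ref{table} and continuity,
$\tau_1=0$ on $M$ if and only if
\begin{equation}\label{tau1eq}
\dv X+\frac{\ip X{\curl X}}{2\sqrt{1-|X|^2}}=0 .
\end{equation}
Choose functions $h_1,h_2$ whose differentials are independent at some point, and let
$\alpha=h_1\nabla h_2$. Then $\curl\alpha=\nabla h_1\times\nabla h_2$ is not identically zero and is
orthogonal to $\alpha$. We look for a solution $X=\varepsilon Z$, where
\[
Z=\alpha+\theta\curl\alpha+\nabla h,\qquad\theta\in\mathbb R .
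\]
Let $N=\frac12\ip Z{\curl Z}(1-\varepsilon^2|Z|^2)^{-1/2}$, and let $N_0$ be $N$ minus its mean value. Note
that $\curl Z$ does not depend on $h$. Denoting H\"older spaces of functions of mean zero by a subscript
$0$, consider
\[
\mathcal F(\varepsilon,\theta,h)=\Bigl(\dv Z+\varepsilon N_0,\ \int_MN\Bigr)\in C^{0,1/2}_0\times\mathbb R,
\qquad h\in C^{2,1/2}_0 .
\]
Let $h_0$ solve $\Delta h_0=-\dv\alpha$, where $\Delta=\dv\nabla$. The map $\mathcal F$ is smooth near
$(0,0,h_0)$. By \eqref{curl}, $\curl$ is symmetric and its image is $L^2$-orthogonal to gradients. Hence
$\mathcal F(0,0,h_0)=0$, and the derivative with respect to $(\theta,h)$ at this point is the isomorphism
\[
(\delta\theta,\delta h)\longmapsto\Bigl(\Delta\,\delta h,\ \delta\theta\int_M|\curl\alpha|^2\Bigr).
\]
By the implicit function theorem, $\mathcal F=0$ has a solution $(\theta,h)$ for every small
$\varepsilon$, and it tends to $(0,h_0)$ as $\varepsilon\to0$. It satisfies
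$\Delta h=-\dv\alpha-\varepsilon N$, where $N$ depends smoothly on the point and on $\nabla h$, so $h$ is
smooth. Thus $X=\varepsilon Z$ solves \eqref{tau1eq}. For small $\varepsilon\neq0$ we have $|X|<1$, and
$\curl X$ is not identically zero. So $w$ is not parallel, and the strict class is
$W_7\oplus W_{14}\oplus W_{27}$.
\end{proof}

\section{$\Lambda_7$ deformations of a torsion-free structure}\label{secfrom}

By the last part of Lemma~\ref{pm}, the opposite problem cannot be reduced to Theorem~\ref{main}.
Most of it can nevertheless be treated with the same identities.

\begin{theorem}\label{reverse}
Let $\varphi$ be a torsion-free $G_2$-structure on a closed manifold $M$. Suppose that the torsion of
$\tilde\varphi=\varphi-v\hk\psi$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $\tilde\tau_{27}=0$;
\item[(b)] $\tilde\tau_1=\tilde\tau_7=0$;
\item[(c)] $\tilde\tau_1=\tilde\tau_{14}=0$;
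\item[(d)] $\tilde\tau_7=0$, and $|v|^2<7/3$ everywhere.
\end{enumerate}
Then $\nabla v=0$ and $\tilde\varphi$ is torsion-free. On the flat torus, each of the three classes
\eqref{three} is the strict class of $\tilde\varphi$ for some $v$.
\end{theorem}

\begin{proof}
Take $\Phi=\varphi$ and $w=v$, so that $\tilde\varphi=\Phi^+$ and the second column of
Proposition~\ref{table} applies. As before, we assume that $v$ is not identically zero, and show that
$t$ is constant and $n$ is parallel.

(a) Choose $f=(-1-3t^2,\ 5t+3t^3,\ \lambda^2,\ 3t\lambda^2)$. Then
\[
Y_f=6\lambda^2\ell n+(1+3t^2-2it)\eta .
\]
Here $s\equiv-3tr$, $m\equiv-\bar\xi k$, $\gamma=0$ and $D=0$, so
\[
q_1\equiv12r^2-\tfrac12|\beta|^2+(1-t^2)|k|^2,\qquad q_2\equiv-36tr^2+2t|k|^2,\qquad
q_3\equiv(18+270t^2)r^2+2|k|^2 .
\]
Therefore
\[
Q_f\equiv6(1+3t^2)(1+9t^2)r^2+\lambda^2(1+9t^2)|k|^2+\tfrac12(1+3t^2)|\beta|^2,
\]
and Lemma~\ref{maxp} gives the claim.

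(b) The two equations for $\ell$ give $s=\lambda^2r/t$ and $\ell=-3(2+t^2)r/t$. For
$f=(-1,\ -t,\ -\lambda^2,\ 0)$ we get
\[
Y_f=\frac{2\lambda^4}{2+t^2}\,\ell n+\xi\eta .
\]
Here $r\equiv s\equiv0$ and $m\equiv\bar\xi k$, so $\ip mk\equiv|k|^2$ and $\ip{Jm}k\equiv t|k|^2$. Therefore
\[
Q_f\equiv\tfrac12\bigl(|\beta|^2+t\ip\beta\gamma+\lambda^2|\gamma|^2\bigr)+\lambda^2|D|^2+5\lambda^2|k|^2 .
\]
This is positive definite in $(\beta,\gamma,D,k)$, and Lemma~\ref{maxp} again gives the claim.

(c) Here $\ell=3tr-6s$, $\beta=-t\gamma$ and $k=\xi^{-1}\eta-2\bar\xi^{-1}m$. We first use an integral
identity. Let $F=t^2\lambda^{-8/3}$, so that $t\dot F/F=(2-\frac23t^2)/\lambda^2$, and choose
$f=(F,\ tF,\ 0,\ \frac13\int_0^tF)$. In $q_1+tq_2$ the terms in $\beta$ and $\gamma$ cancel, and
\eqref{divY} becomes
\begin{align*}
F^{-1}\dv Y_f={}&12r(r+ts)+2tr\ell-|m|^2-2\ip{\xi m}{k}\\
&+\frac{t\dot F}{F}\ip{\eta}{\xi m}+t\ip\eta{Jm}+\frac t3\ip\eta{Jk-Jm}.
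\end{align*}
After substituting for $\ell$ and $k$, the right-hand side is
$(12+6t^2)r^2+3|m|^2+\frac{t^2}{3\lambda^2}|\eta|^2+\ip\eta{\zeta m}$, where
\[
\zeta=\frac1{\bar\xi}\Bigl(-2\xi+2-\frac23t^2+\frac{2it}3\bar\xi-\frac{2it}3\Bigr)=-\frac{2it}{\bar\xi}.
\]
Thus
\[
\dv Y_f=F\Bigl((12+6t^2)r^2+3\Bigl|m+\frac{it}{3\xi}\,\eta\Bigr|^2\Bigr).
\]
The weights are $O(t^2)$, so $|Y_f|\le Ct$. Lemma~\ref{cutoff} gives $r=0$ and $m=-\frac{it}{3\xi}\eta$.
Hence $\ell=-6s$ and $k=\frac{3-it}{3\lambda^2}\eta$. Now choose instead $f=(0,0,-1,0)$. Then
\[
Y_f=\ell n+\frac{3-it}{3\lambda^2}\,\eta,\qquad Q_f\equiv\tfrac12|\gamma|^2+|D|^2,
\]
and Lemma~\ref{maxp} finishes this case.

(d) Put $R=r/t$ and $u=R-s$. Then $\ell=-3(R+s)$ and $\eta=\bar\xi k-m$. It follows that
$\dv v=t(\ell+6s)=-3tu$ and $Jk-Jm=J\eta-tk$. For $f=(0,0,-1,1/t)$ we find
\[
Y_f=6un+t^{-1}J\eta=6un+t^{-2}\,n\times\nabla t .
\]
By \eqref{divY}, $\dv Y_f=-q_3-t^{-2}\ip{\nabla t}{\curl n}$. By \eqref{curl}, the divergence of
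$t^{-2}\,n\times\nabla t$ is
\[
t^{-2}\ip{\nabla t}{\curl n}=6R\ell-\ip\eta k .
\]
Hence $6n(u)+36su=-q_3-12R\ell+2\ip\eta k$. Since $\ip{m+\eta}{k}=|k|^2$, this simplifies to
\begin{equation}\label{transport}
n(u)=s^2+(6-3t^2)R^2+\tfrac1{12}|\gamma|^2+\tfrac16|D|^2+\tfrac13|k|^2 .
\end{equation}
The function $h=e^{-2t^2/7}\dv v$ is smooth on all of $M$. Using \eqref{transport} and
$\ell u=3(s^2-R^2)$, we obtain on $U$
\begin{equation}\label{vh}
\begin{aligned}
v(h)&=-3t^2e^{-2t^2/7}\bigl(n(u)+(1-\tfrac47t^2)\ell u\bigr)\\
&\le-3t^2e^{-2t^2/7}(1-\tfrac37t^2)(4s^2+3R^2).
\end{aligned}
\end{equation}
Now $h^2\le18t^2(s^2+R^2)$ and $\max t^2<7/3$. So $v(h)\le-\delta h^2$ on $U$, for some $\delta>0$. This
inequality is trivial in the interior of $M\setminus U$, and so by continuity it holds on $M$.
Evaluating it at a maximum and at a minimum of $h$ shows that $h=0$. By \eqref{vh}, $s=R=0$ on $U$. Then
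$\ell=0=3tr-6s$, so $\tilde\tau_1=0$ and case (b) applies.

Finally, on the flat torus take $v=te_1$ with $t$ a positive function. Then $n$ is parallel. By
Proposition~\ref{table}, $\tilde\tau_1=0$ exactly where $\ell=0$, and $\tilde\tau_{14}=0$ exactly where
$\eta=0$, while $\tilde\tau_7$ and $\tilde\tau_{27}$ vanish exactly where $\nabla t=0$. The three classes are
obtained from a nonconstant function of $x^1$, a nonconstant function of $x^2$, and the sum of two such
functions.
\end{proof}

\section{Concluding remarks}

On a closed manifold, a deformation by a vector field can remove nonzero torsion only if that torsion
has components in both $W_7$ and $W_{27}$ and in at least one of $W_1$ and $W_{14}$. All three strict
classes of this kind occur. In particular, no closed, coclosed or locally conformally closed
$G_2$-structure with nonzero torsion can be made torsion-free in this way. Some global hypothesis is
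needed here. For example, if $dw=0$ then \eqref{tau1eq} is the minimal surface equation
$\dv\bigl(w/\sqrt{1+|w|^2}\bigr)=0$ for a local potential of $w$. So every nonplanar minimal graph over a
domain in $\mathbb R^7$ gives a structure of class $W_7\oplus W_{27}$ that deforms to the flat one by a
nonparallel vector field.

For deformations that start from a torsion-free structure, our classification is complete when
$|v|^2<7/3$. Without this bound we have not decided the two classes $W_1\oplus W_{27}$ and
$W_1\oplus W_{14}\oplus W_{27}$. The bound comes from \eqref{transport}: at a positive maximum of $|v|$ we
have $R=-s$, and the first two terms on the right add up to $(7-3|v|^2)s^2$. We do not know whether there
are closed examples beyond this value.

\end{document}
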